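# Local error estimates and optimal adaptive meshes for the integral fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Lagrange finite elements of any degree for $(-\Delta)^su=f$ in a polytope, with $u=0$ outside. First we prove that on algebraically graded meshes the energy error is equivalent, up to data oscillation, to a sum of jumps across faces. Thus the error of this nonlocal problem can be estimated without evaluating the operator. On the same meshes we prove the efficiency of the weighted residual estimator and the saturation property. Next we show that all three statements fail under shape regularity alone. Finally we give an adaptive algorithm, driven by the local estimator, which attains the best rate possible on bisection meshes for the error plus data oscillation. We deduce the same optimality for the usual residual-based algorithm.

## 1. Introduction

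In this paper we study a posteriori error estimates and the automatic design of meshes for the fractional Laplacian. Let $\Omega\subset\mathbb R^n$ be a bounded connected Lipschitz polytope, $0<s<1$ and $f\in L^2(\Omega)$. The problem is
$$
(-\Delta)^su=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^n\setminus\Omega. \tag{1.1}
$$
With $K(x)=c_{n,s}|x|^{-n-2s}$ the kernel of the operator, put
$$
(v,w)_s=\frac12\iint_{\mathbb R^n\times\mathbb R^n}(v(x)-v(y))(w(x)-w(y))K(x-y)\,dx\,dy,\qquad \|v\|_s^2=(v,v)_s .
$$
Let $\mathbb V$ be the space of functions in $H^s(\mathbb R^n)$ that vanish outside $\Omega$. The solution $u\in\mathbb V$ satisfies $(u,v)_s=\int fv$ for all $v\in\mathbb V$. For $n=2$ and $s=1/2$ this is the hypersingular integral equation on a flat screen.

Our starting point is the work of Cejas, Durán and Prieto [9]. Following [20], they replace the fractional equation by a local degenerate problem, and they reach an almost optimal order by grading the mesh according to known bounds for the solution. Their extension to a cylinder corresponds to the spectral operator. For the integral operator in (1.1), a priori graded meshes are studied in [1, 6]. We ask whether optimal meshes can be found from local quantities, with no prior information on the solution.

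Residual estimators for (1.1) are analyzed in [21, 2, 15]. They require the evaluation of $(-\Delta)^su_h$, which is nonlocal and singular on the faces of the mesh. The closest result to ours is due to Faustmann, Melenk and Praetorius [15]. They prove that a weighted residual bounds the error, and that the associated adaptive method has the best rate *for the estimator*. Their lower bound involves a stronger norm of the error.

For boundary integral equations, Gantumur [18] proves lower bounds and rates with an oscillation term that depends on the discrete solution. Efficiency results for particular situations on curves are given in [7, 3]. Estimators that avoid the residual, such as two-level [16] and averaging estimators [17], are justified under a saturation assumption. Gradient recovery is tested numerically in [2]. For the classical Laplacian, saturation follows from small data oscillation [12], but the proof uses locality.

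As far as we know, three questions have remained open for (1.1): the efficiency of the residual estimator, the saturation property, and the optimality of adaptive methods with respect to the error itself. We answer them through a local estimator. For linear elements and constant $f$ our estimate reads
$$
\|u-u_h\|_s^2\simeq\sum_F h_F^{3-2s}\,\|[\partial_nu_h]\|_{L^2(F)}^2,
$$
where the sum includes the boundary faces. It holds on all sufficiently fine regular meshes with algebraic grading of any fixed exponent.

The reason is that, inside an element, high derivatives of $(-\Delta)^su_h$ depend only on the deviation of $u_h$ from one polynomial, through a rapidly decaying kernel. Galerkin orthogonality lets us use test functions with many vanishing moments, which see only these derivatives. This use of vanishing moments comes from wavelet compression [4].

Section 2 introduces the meshes and the estimators, and Section 3 estimates the nonlocal interactions. Section 4 contains the a posteriori estimates (Theorem 4.5). Section 5 shows that the grading hypothesis cannot be dropped (Theorem 5.1). In Section 6 we apply the estimates to adaptive methods (Theorem 6.2 and Corollary 6.3).

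## 2. Finite element approximations

All meshes $\mathcal T$ are conforming, simplicial and regular, meaning that the ratio of diameter to inradius is bounded by a fixed $\sigma$. We set $h_T=|T|^{1/n}$ and denote by $h$ the corresponding piecewise constant function.

Fix integers $k\ge1$ and $\ell\ge0$. Let $V_h\subset\mathbb V$ consist of the functions continuous in $\mathbb R^n$ that belong to $\mathcal P_k$ on each element, and let $u_h\in V_h$ be the Galerkin solution. Let $f_h$ be the $L^2$-projection of $f$ onto discontinuous piecewise $\mathcal P_\ell$ functions. We define
$$
J_T(v)^2=\sum_{j=1}^kh_T^{2j+1-2s}\|[\partial_n^jv]\|^2_{L^2(\partial T)},\qquad
Z_T(g)^2=\sum_{j=0}^\ell h_T^{2j+1+2s}\|[\partial_n^jg]\|^2_{L^2(\partial T\cap\Omega)},
$$
$$
\operatorname{osc}_T=h_T^s\|f-f_h\|_{L^2(T)},\qquad
\eta_T^2=J_T(u_h)^2+Z_T(f_h)^2+\operatorname{osc}_T^2 .
$$
For $\mathcal S\subset\mathcal T$ we write $\eta(\mathcal S)^2=\sum_{T\in\mathcal S}\eta_T^2$ and $\eta=\eta(\mathcal T)$. The same convention applies to other quantities indexed by elements. The total error is
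$$
E^2=\|u-u_h\|_s^2+\operatorname{osc}^2 .
$$
The residual estimator of [15] is $\rho=\|\omega(f-(-\Delta)^su_h)\|_{L^2(\Omega)}$, where on each element
$$
\omega=h_T^s\ \ \text{if } s\le\tfrac12,\qquad \omega=h_T^{1/2}\operatorname{dist}(\cdot,\partial T)^{s-1/2}\ \ \text{if } s>\tfrac12 .
$$

Given $0\le\gamma<1$ and $\Gamma\ge1$, we call a mesh *graded* if
$$
h_{T'}\le\Gamma h_T\Big(1+\frac{\operatorname{dist}(T,T')}{h_T}\Big)^\gamma\qquad\text{for all }T,T'\in\mathcal T. \tag{2.1}
$$
This includes the usual meshes graded towards a closed set $X$ with any exponent $1/(1-\gamma)$, that is, those with $h_T\simeq h_{\min}^{1-\gamma}(h_{\min}+\operatorname{dist}(T,X))^\gamma$. The mesh is *graded up to range* $\Lambda$ if (2.1) holds whenever $\operatorname{dist}(T,T')\le\Lambda\max(h_T,h_{T'})$. Graded meshes correspond to $\Lambda=\infty$.

The constants in $\lesssim$ and $\simeq$ may depend on $\Omega,s,k,\ell,\sigma,\gamma,\Gamma$ and on an integer $m$ fixed in Section 3. They never depend on $\Lambda$.

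We use the following standard properties of Lipschitz polytopes and regular meshes.

- Points $x,y\in\overline\Omega$ can be joined in $\overline\Omega$ by a path of length at most $c_\Omega|x-y|$, with $c_\Omega\ge1$. The elements containing a given point are connected through common faces.
- If $\operatorname{dist}(T,T')\le ch_T$ with $c$ small, then $T$ and $T'$ touch and $h_T\simeq h_{T'}$. Hence every regular mesh satisfies (2.1) with $\gamma=1$.
- A ball of radius $r\le\operatorname{diam}\Omega$ centered in $\overline\Omega$ contains a ball of radius $cr$ inside $\Omega$. A ball of any radius $r$ centered outside $\Omega$ contains a ball of radius $cr$ outside $\Omega$.
- There are pairwise disjoint balls $B_F$, centered at the barycenters of the faces. For $F\subset\partial T$ the radius lies in $[ch_T,h_T]$, one half of $B_F$ lies in $T$, and the other half lies in the neighbor of $T$ or outside $\Omega$.

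For $v\in V_h$, let $p_T$ be the polynomial equal to $v$ on $T$. Let $p_{T,F}$ be the polynomial on the other side of the face $F$, which is zero for a boundary face. By scaling,
$$
J_T(v)\simeq h_T^{n/2-s}\max_{F\subset\partial T}\|p_T-p_{T,F}\|_{L^\infty(T)}. \tag{2.2}
$$
We write $f_T$ for the polynomial equal to $f_h$ on $T$. The analogue of (2.2) holds for $Z_T(f_h)$, with the factor $h_T^{n/2+s}$ and interior faces only.

If $w$ is supported in a ball of radius $r$, the definition of the norm gives
$$
r^{-s}\|w\|_{L^2}\lesssim\|w\|_s\lesssim r^{1-s+n/2}\|\nabla w\|_{L^\infty}. \tag{2.3}
$$
If the functions $\psi_i$ have disjoint supports, at most two of the differences $\psi_i(x)-\psi_i(y)$ are nonzero. Hence $\|\sum a_i\psi_i\|_s^2\le2\sum a_i^2\|\psi_i\|_s^2$, and by duality
$$
\sum_i(w,\psi_i)_s^2\le2\|w\|_s^2\,\max_i\|\psi_i\|_s^2. \tag{2.4}
$$

Let $\mathcal N_t(T)$ be the set of elements at distance at most $th_T$ from $T$, and put $\mathcal N_t(\mathcal S)=\bigcup_{T\in\mathcal S}\mathcal N_t(T)$.

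**Lemma 2.1.** *There is $b=b(n,k,\ell,\gamma)>0$ with the following property. Let $\mathcal T$ be graded up to range $\Lambda$ and let $1\le t\le\Lambda$. Then*
$$
t^{-\gamma/(1-\gamma)}\lesssim h_{T'}/h_T\lesssim t^\gamma\qquad\text{for }T'\in\mathcal N_t(T). \tag{2.5}
$$
*Each set $\mathcal N_t(T)$ has $\lesssim t^b$ elements, and each element belongs to $\lesssim t^b$ of these sets. If moreover $c_\Omega t\le\Lambda$, then at distance at most $th_T$ from $T$ we have, for $v\in V_h$,*
$$
|v-p_T|+h_T|\nabla(v-p_T)|\lesssim t^bh_T^{s-n/2}J(v,\mathcal N_{c_\Omega t}(T)), \tag{2.6}
$$
*and, at those points which lie in $\Omega$,*
$$
|f_h-f_T|\lesssim t^bh_T^{-s-n/2}Z(f_h,\mathcal N_{c_\Omega t}(T)). \tag{2.7}
$$

*Proof.* The upper bound in (2.5) is (2.1). Exchanging $T$ and $T'$, the ratio $x=h_T/h_{T'}$ satisfies $x\le\Gamma(1+tx)^\gamma$, which gives the lower bound. Both counting statements follow by comparing volumes.

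Let $y\in\overline\Omega$ be within distance $th_T$ of $T$. A short path from $T$ to $y$ gives a chain of distinct elements of $\mathcal N_{c_\Omega t}(T)$, consecutive ones sharing a face. If $y\notin\overline\Omega$, we go instead to a boundary point within distance $th_T$ of $T$ and then cross a boundary face.

In both cases $v-p_T$ is, near almost every such $y$, a sum of differences $p_{T',F}-p_{T'}$ along the chain. By (2.2), each difference and $h_{T'}$ times its gradient are bounded at $y$ by
$$
C(1+th_T/h_{T'})^k\,h_{T'}^{s-n/2}J_{T'}(v).
$$
Now (2.5) and the bound on the number of elements give (2.6), after enlarging $b$. The proof of (2.7) is the same. ∎

## 3. Estimates for the nonlocal interactions

Fix an integer $m\ge\max(k,\ell,2b)$ and put $M=m+1+s$. This integer appears only in the analysis. The influence of $v\in V_h$ on an element will be measured by
$$
\Theta_T(v)=h_T^{M+n/2}\int_{\mathbb R^n}\frac{|v-p_T|(y)}{(h_T+\operatorname{dist}(y,T))^{n+s+M}}\,dy .
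$$
To estimate it we use the classical local approximation numbers (see [13]),
$$
A_rw(x)=r^{-s}\inf_{p\in\mathcal P_k}\frac1{|B(x,r)|}\int_{B(x,r)}|w-p| ,
$$
where $r$ may depend on $x$. They are subadditive in $w$. Let
$$
Dw(x)^2=\frac12\int|w(x)-w(y)|^2K(x-y)\,dy,
$$
so that $\|Dw\|_{L^2(\mathbb R^n)}=\|w\|_s$. Taking the constant $p=w(x)$ shows that
$$
A_rw(x)\lesssim Dw(x)\qquad\text{for all } r>0. \tag{3.1}
$$
The scales beyond the range of the grading are collected in
$$
R(v)=\sum_{i\ge0,\ 2^i>\Lambda/c_\Omega}2^{-iM}\|A_{2^ih}v\|_{L^2(\Omega)} .
$$
On graded meshes $R(v)=0$.

**Lemma 3.1.** *On every regular mesh, and for $v\in V_h$,*
$$
J_T(v)\lesssim\Theta_T(v),\qquad J(v)\lesssim\|v\|_s. \tag{3.2}
$$
*If the mesh is graded up to range $\Lambda\ge c_\Omega$, then*
$$
\Theta(v,\mathcal S)\lesssim J(v,\mathcal N_\Lambda(\mathcal S))+R(v)\qquad\text{for }\mathcal S\subset\mathcal T, \tag{3.3}
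$$
*and, for $w\in\mathbb V$ and any measurable function $0<r\le h$,*
$$
\|A_rw\|_{L^2(\Omega)}\lesssim\|w-v\|_s+J(v). \tag{3.4}
$$

*Proof.* Restricting the integral in $\Theta_T$ to the outer halves of the balls $B_F$ gives $J_T\lesssim\Theta_T$.

Fix $x\in T$ and put $B_i=B(x,2^ih_T)$. Let $p_i$ be a best approximation of $v$ in $L^1(B_i)$, with mean error $a_i$. Since $B_0\cap T$ contains a ball of radius $\simeq h_T$, equivalence of norms on $\mathcal P_k$ gives
$$
\|p_0-p_T\|_{L^\infty(B_0)}\lesssim a_0,\qquad\|p_j-p_{j-1}\|_{L^\infty(B_j)}\lesssim a_j+a_{j-1}.
$$
So the mean of $|v-p_T|$ on $B_i$ is $\lesssim\sum_{j\le i}2^{(i-j)k}a_j$. As $s+M>k$, summing over dyadic annuli gives
$$
\Theta_T(v)\lesssim h_T^{n/2-s}\sum_{j\ge0}2^{-j(s+M)}a_j=h_T^{n/2}\sum_{j\ge0}2^{-jM}A_{2^jh}v(x).
$$
Averaging over $x\in T$, we obtain
$$
\Theta_T(v)\lesssim\sum_{j\ge0}2^{-jM}\|A_{2^jh}v\|_{L^2(T)}. \tag{3.5}
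$$
Together with (3.1), this completes the proof of (3.2).

For $2^j\le\Lambda/c_\Omega$, Lemma 2.1 bounds the $L^2$-norm of $A_{2^jh}v$ on the union of $\mathcal S$ by $C2^{3jb/2}J(v,\mathcal N_\Lambda(\mathcal S))$. Since $M>2b$, (3.3) follows from (3.5).

Finally, for $x\in T$ and $r\le h_T$, the gradient bound in (2.6) gives $A_rv(x)\lesssim h_T^{-n/2}J(v,\mathcal N_{c_\Omega}(T))$. Adding (3.1) for $w-v$ proves (3.4). ∎

**Lemma 3.2.** *Let $v\in H^s(\mathbb R^n)$ have compact support and coincide with $p\in\mathcal P_k$ in an open set $U$. Then $(-\Delta)^sv$ is smooth in $U$, and for $x\in U$ and $|\beta|=m+1$,*
$$
\partial^\beta(-\Delta)^sv(x)=-\int_{\mathbb R^n}(v-p)(y)\,\partial^\beta K(x-y)\,dy .
$$

*Proof.* Away from the support of a compactly supported distribution, $(-\Delta)^s$ acts as convolution with $-K$. Splitting $v$ with a cutoff supported in $U$ gives the smoothness.

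The distribution $\partial^\beta v=\partial^\beta(v-p)$ has compact support and vanishes in $U$. Hence $\partial^\beta(-\Delta)^sv=-K*\partial^\beta(v-p)$ there. Insert a cutoff at a large radius $r$ and integrate by parts. The terms containing derivatives of the cutoff are $O(r^{k-2s-m-1})$ and disappear as $r\to\infty$. ∎

**Lemma 3.3.** *Let $t\ge1$, let $\mathcal T$ be graded up to range $\Lambda\ge3t$, and let $B$ be a ball of radius $th_T$ centered in $T$. Every $v\in V_h$ splits as $v=v_1+v_2$, where $v_1$ vanishes on $T$ and outside $3B$, and for some $\pi\in\mathcal P_m$,*
$$
h_T^{1-s}\|\nabla v_1\|_{L^\infty}+h_T^s\|(-\Delta)^sv_2-\pi\|_{L^\infty(B)}\le C_t\,h_T^{-n/2}\Theta_T(v). \tag{3.6}
$$
*Consequently, if $\psi\in H^s(\mathbb R^n)$ is supported in $\overline B$ and $L^2$-orthogonal to $\mathcal P_m$, then*
$$
|(v,\psi)_s|\le C_t\,\Theta_T(v)\|\psi\|_s. \tag{3.7}
$$

*Proof.* Take $v_1=\chi(v-p_T)$, with $\chi$ a standard cutoff equal to $1$ on $2B$ and supported in $3B$.

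By (2.5), the elements meeting $3B$ have size comparable to $h_T$, with constants depending on $t$. If $3B$ meets the complement of $\Omega$, then $4B\setminus\Omega$ contains a ball of radius $\gtrsim h_T$. On each of these sets $v-p_T$ is a polynomial. Inverse inequalities therefore give
$$
|v-p_T|+h_T|\nabla(v-p_T)|\le C_th_T^{s-n/2}\Theta_T(v)\quad\text{in }3B,
$$
which bounds $\nabla v_1$.

Since $v_2=p_T$ on $2B$ and $|v_2-p_T|\le|v-p_T|$, Lemma 3.2 bounds the derivatives of order $m+1$ of $(-\Delta)^sv_2$ on $B$ by $C_th_T^{-M-n/2}\Theta_T(v)$. Taking the Taylor polynomial as $\pi$ gives (3.6). Finally,
$$
(v,\psi)_s=(v_1,\psi)_s+\int_B\big((-\Delta)^sv_2-\pi\big)\psi,
$$
and (3.7) follows from (2.3). ∎

The next lemma shows that a jump across a face can be detected from inside the element.

**Lemma 3.4.** *For $q\in\mathcal P_k$ and $x_n>0$, let*
$$
G_q(x)=\int_{\{y_n<0\}}q(y)\,\partial_{x_n}^{m+1}K(x-y)\,dy .
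$$
*There is $\varphi\in C_c^\infty(B(2e_n,1))$ with $\|\varphi\|_{C^{m+2}}\lesssim1$ and $\int G_q\varphi\ge\|q\|_{L^\infty(B(0,1))}$.*

*Proof.* We claim that $G_q$ vanishes on no ball if $q\ne0$. For $i<n$ we have $\partial_iG_q=G_{\partial_iq}$. After tangential differentiation we may therefore assume that $q=\sum_ja_j(-y_n)^j\neq0$. The integral of $K$ over a hyperplane at distance $t$ from the origin is $ct^{-1-2s}$ with $c>0$. Hence
$$
G_q(x)=c'\sum_ja_j\int_0^\infty t^j(x_n+t)^{-2-2s-m}\,dt=\sum_ja_jc_j\,x_n^{\,j-1-2s-m},
$$
with all $c_j\ne0$. Distinct powers are linearly independent on any interval, which proves the claim.

Fix a nonzero $\chi\ge0$ in $C_c^\infty(B(2e_n,1))$. Then $(\int\chi G_q^2)^{1/2}$ is a norm on $\mathcal P_k$. We take for $\varphi$ a fixed multiple of $\chi G_q/\|q\|_{L^\infty(B(0,1))}$. ∎

## 4. Error estimates on graded meshes

We first localize the test functions, in the spirit of [14, 21], and add vanishing moments. For each vertex $z$ we fix an element $T_z$ containing it. Objects associated with a refinement $\mathcal T_*$ of $\mathcal T$ carry the subscript $*$.

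**Lemma 4.1.** *There are $t_0\ge1$ and $h_0>0$ with the following property. If $\mathcal T$ is graded up to range $\Lambda\ge t_0$ and $\max h\le h_0$, then every $w\in\mathbb V$ can be written as*
$$
w=w_h+\sum_z\psi_z,\qquad w_h\in V_h,\qquad\sum_z\|\psi_z\|_s^2\lesssim\|w\|_s^2,
$$
*where $\psi_z\in\mathbb V$ is supported in $B_z=B(z,t_0h_{T_z})$ and is $L^2$-orthogonal to $\mathcal P_m$. If $w\in V_*$, the number of nonzero $\psi_z$ is $\lesssim\#(\mathcal T\setminus\mathcal T_*)$.*

*Proof.* Define $Iw\in V_h$ as follows. At each interior Lagrange node, take the value of the $L^2$-projection of $w$ onto $\mathcal P_k$ on one element containing that node. At boundary nodes, take zero. With the linear hat functions $\lambda_z$, put $g_z=\lambda_z(w-Iw)$, so that $w=Iw+\sum_zg_z$.

Let $S_z$ be the closed star of $z$, let $U_z$ be the union of the elements touching it, and write $h_z=h_{T_z}$. Let $a=0$ if $S_z$ meets $\partial\Omega$, and let $a$ be the mean of $w$ on $U_z$ otherwise. The definition of $Dw$ gives
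$$
\|w-a\|_{L^2(U_z)}\lesssim h_z^s\|Dw\|_{L^2(U_z)} .
$$
In the first case we use here that $w$ vanishes on a nearby exterior ball of radius $\simeq h_z$.

On $S_z$ we have $|Iw-a|+h_z|\nabla Iw|\lesssim h_z^{-n/2}\|w-a\|_{L^2(U_z)}$. So (2.3) bounds $\|\lambda_z(Iw-a)\|_s$ by $C\|Dw\|_{L^2(U_z)}$.

Extend $\lambda_z$ to $\mathbb R^n$ with values in $[0,1]$ and Lipschitz constant $\lesssim1/h_z$, using the zero extension when $z$ is interior. The function $g=\lambda_z(w-a)$ vanishes outside $S_z$, and $Dg\le Dw+Ch_z^{-s}|w-a|$. By symmetry of the double integral, $\|g\|_s^2\le2\|Dg\|_{L^2(S_z)}^2$. Altogether $\|g_z\|_s\lesssim\|Dw\|_{L^2(U_z)}$, and so $\sum\|g_z\|_s^2\lesssim\|w\|_s^2$.

We now correct the moments. Take $t_0$ large enough that $S_z\subset B_z$, and set $h_0=\operatorname{diam}\Omega/t_0$ and $r=t_0h_z$. Then $B_z\cap\Omega$ contains a ball $B'$ of radius $cr$. Choose scaled copies of fixed smooth functions, supported in $\frac12B'$, that are dual to the scaled monomials of degree at most $m$.

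By (2.5), the elements meeting $B_z$ have diameter $\lesssim t_0^{\gamma-1}r$. Since $\gamma<1$, for large $t_0$ the piecewise linear interpolants of these functions are supported in $B'$. Their moment matrix is the identity plus $O(t_0^{\gamma-1})$. Hence there is $\phi_z\in V_h$, supported in $B'$, with the same moments as $g_z$ and with $\|\nabla\phi_z\|_{L^\infty}\lesssim r^{-n-1}\|g_z\|_{L^1}$. By (2.3), $\|\phi_z\|_s\lesssim\|g_z\|_s$. We take $\psi_z=g_z-\phi_z$.

If $w\in V_*$ and no element of $U_z$ is refined, then $Iw=w$ on $S_z$, and so $\psi_z=0$. ∎

In the next two lemmas, $\mathcal T$ is graded up to range $\Lambda\ge3c_\Omega t_0$ and $\max h\le h_0$. We write $e=u-u_h$, and we omit the argument $u_h$ in $J$, $\Theta$ and $R$.

**Lemma 4.2.** *We have $E\lesssim\eta+R$. If $\Lambda<\infty$, then for each refinement $\mathcal T_*$ there is a set $\mathcal S$ with $\mathcal T\setminus\mathcal T_*\subset\mathcal S\subset\mathcal T$ such that*
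$$
\|u_*-u_h\|_s\lesssim\eta(\mathcal S)+R,\qquad\#\mathcal S\lesssim\Lambda^b\,\#(\mathcal T\setminus\mathcal T_*). \tag{4.1}
$$

*Proof.* Decompose $w\in\mathbb V$ as in Lemma 4.1. By Galerkin orthogonality and the vanishing moments,
$$
(e,w)_s=\sum_z\Big(\int(f-f_{T_z})\psi_z-(u_h,\psi_z)_s\Big).
$$
By (2.3), (2.7) and (3.7), the term indexed by $z$ is
$$
\lesssim\big(\eta(\mathcal N_{c_\Omega t_0}(T_z))+\Theta_{T_z}\big)\|\psi_z\|_s .
$$
Let $\mathcal R=\{T_z:\psi_z\ne0\}$. The Cauchy–Schwarz inequality, Lemma 2.1 and (3.3) give
$$
|(e,w)_s|\lesssim\big(\eta(\mathcal N_\Lambda(\mathcal R))+R\big)\|w\|_s .
$$
The first assertion follows with $w=e$. For the second, take $w=u_*-u_h$, for which $(e,w)_s=\|w\|_s^2$, and put $\mathcal S=\mathcal N_\Lambda(\mathcal R)\cup(\mathcal T\setminus\mathcal T_*)$. ∎

**Lemma 4.3.** *We have $\eta+\rho\lesssim E+R$.*

*Proof.* We begin with the jumps of $u_h$. Given $T$, choose a face $F$ attaining the maximum in (2.2) and put $q=p_{T,F}-p_T$. Choose coordinates in which $B_F$ is centered at the origin and $T\subset\{x_n\ge0\}$. Then $u_h-p_T=q\,\mathbf 1_{\{x_n<0\}}$ in $B_F$.

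We apply Lemma 3.2 in the interior of $T$. Outside $B_F$ we estimate $u_h-p_T$ and $q$ separately, using (2.2) and (3.2) for $q$. This gives
$$
\big|\partial_{x_n}^{m+1}(-\Delta)^su_h+G_q\big|\lesssim h_T^{-M-n/2}\Theta_T\quad\text{in the upper half of }\tfrac12B_F. \tag{4.2}
$$
Let $r=\delta h_T$, with $\delta$ small. Take $\varphi$ from Lemma 3.4 for the polynomial $q(r\,\cdot)$, and set
$$
\psi_T(x)=r^{M-n/2}(-\partial_{x_n})^{m+1}\big[\varphi(x/r)\big].
$$
This function is supported inside $T\cap\frac12B_F$, is orthogonal to $\mathcal P_m$, and satisfies $\|\psi_T\|_s\lesssim1$. We have
$$
G_q(rx)=r^{-s-M}G_{q(r\cdot)}(x),\qquad\|q\|_{L^\infty(B(0,r))}\gtrsim\delta^k\|q\|_{L^\infty(T)} .
$$
Therefore (4.2) yields
$$
-(u_h,\psi_T)_s\ge c\,\delta^{k+n/2-s}J_T-C\delta^{M+n/2}\Theta_T .
$$
The left side equals $(e,\psi_T)_s-\int(f-f_h)\psi_T$. Since $M+s-k>1$, summing squares and using (2.4) and (3.3) gives
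$$
J\le C_\delta E+C\delta\,\Theta\le C_\delta E+C'\delta(J+R),
$$
with $C'$ independent of $\delta$. Fixing $\delta$ small, we conclude that
$$
J+\Theta\lesssim E+R. \tag{4.3}
$$

Next let $F$ be a common face of two elements $T$ and $T'$. The product of a nonzero polynomial and the characteristic function of a half ball is not a polynomial on the whole ball. By finite dimensionality and scaling, there is $\psi_F\in C_c^\infty(B_F)$, orthogonal to $\mathcal P_m$, with $\|\psi_F\|_s\le1$ and
$$
h_T^{n/2+s}\|f_T-f_{T'}\|_{L^\infty(T)}\lesssim\int f_h\psi_F=(e,\psi_F)_s+(u_h,\psi_F)_s-\int(f-f_h)\psi_F .
$$
Thus (2.4) and (3.7) give $Z(f_h)\lesssim E+\Theta$. With (4.3), this bounds $\eta$.

It remains to bound $\rho$. Apply Lemma 3.3 to $u_h$, with the ball of radius $t_0h_T$ centered at a vertex of $T$. We may assume $t_0$ was chosen so large that this ball contains $T$. Since $v_1$ vanishes on $T$, at a point $x\in T$ at distance $d>0$ from $\partial T$ we have
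$$
|(-\Delta)^sv_1(x)|\lesssim\|\nabla v_1\|_{L^\infty}\int_d^{4t_0h_T}t^{-2s}\,dt .
$$
The last integral is $\lesssim h_T^{1-2s}$ if $s<\frac12$, is $\lesssim1+|\log(d/h_T)|$ if $s=\frac12$, and is $\lesssim d^{1-2s}$ if $s>\frac12$. In each case its product with $\omega$ has $L^2(T)$-norm $\lesssim h_T^{1-s+n/2}$. So (3.6) gives a polynomial $\pi_T\in\mathcal P_m$ with
$$
\|\omega(f-(-\Delta)^su_h-\pi_T)\|_{L^2(T)}\lesssim\Theta_T+\operatorname{osc}_T .
$$
Let $\chi_T\ge0$ be a standard bump supported in the ball concentric with the inscribed ball of $T$ and of half its radius. There $\omega\simeq h_T^s$. Testing the residual with $\tilde\psi_T=\chi_T\pi_T/\|\chi_T\pi_T\|_s$ gives
$$
h_T^s\|\pi_T\|_{L^2(T)}\lesssim|(e,\tilde\psi_T)_s|+\Theta_T+\operatorname{osc}_T .
$$
Since $\omega\lesssim h$, (2.4) yields $\rho\lesssim E+\Theta$, and we conclude by (4.3). ∎

**Lemma 4.4.** *Let $\mathcal T_*$ be a regular refinement of a regular mesh $\mathcal T$. Put*
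$$
\delta_T=\max_{T'\in\mathcal T_*,\,T'\subset T}h_{T'}/h_T,\qquad d^2=\|u_*-u_h\|_s^2+\|h_*^s(f_*-f_h)\|_{L^2}^2 .
$$
*Then*
$$
d^2\le E^2-E_*^2,\qquad\eta_*\le\Big(\sum_{T\in\mathcal T}\delta_T^s\,\eta_T^2\Big)^{1/2}+Cd .
$$

*Proof.* The first inequality follows from Galerkin orthogonality and
$$
\|h_*^s(f_*-f_h)\|_{L^2}^2+\operatorname{osc}_*^2=\|h_*^s(f-f_h)\|_{L^2}^2\le\operatorname{osc}^2 .
$$
By (3.2) and inverse inequalities, replacing $(u_*,f_*)$ by $(u_h,f_h)$ in the definition of $\eta_*$ changes it by at most $Cd$. The functions $u_h$ and $f_h$ have no jumps inside the old elements. All the powers of $h_T$ in $\eta_T^2$ have exponent at least $s$. This gives the second inequality. ∎

We can now state the main result for graded meshes.

**Theorem 4.5.** *Let $\mathcal T$ be a regular mesh satisfying (2.1) with $\gamma<1$, and let $\max h\le h_0$. Then, for every $f\in L^2(\Omega)$,*
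$$
\|u-u_h\|_s+\operatorname{osc}\simeq\eta,\qquad\rho\lesssim\|u-u_h\|_s+\operatorname{osc}. \tag{4.4}
$$
*Moreover, given $c_*\in(0,1]$, there are $\delta_0,\vartheta\in(0,1)$, independent of $\mathcal T$ and $f$, such that*
$$
\|u-u_*\|_s^2\le\vartheta\,\|u-u_h\|_s^2+\operatorname{osc}^2 \tag{4.5}
$$
*for every regular refinement with $c_*\delta h\le h_*\le\delta h$ and $\delta\le\delta_0$.*

*Proof.* Lemmas 4.2 and 4.3 with $\Lambda=\infty$ give (4.4).

The mesh $\mathcal T_*$ satisfies (2.1) with constant $\Gamma/c_*$, independently of $\delta$. For small $\delta$ we can therefore apply (4.4) on both meshes. With Lemma 4.4 we get
$$
E_*\lesssim\eta_*\lesssim\delta^{s/2}E+\|u_*-u_h\|_s+\operatorname{osc}.
$$
Also $E\le E_*+\|u_*-u_h\|_s+\operatorname{osc}$. For small $\delta$ it follows that $E^2\le C(\|u_*-u_h\|_s^2+\operatorname{osc}^2)$ with some $C>1$. Since $\|u_*-u_h\|_s^2=\|u-u_h\|_s^2-\|u-u_*\|_s^2$, we obtain (4.5) with $\vartheta=1-1/C$. ∎

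## 5. A counterexample on regular meshes

From now on, $\mathbb T$ is the family of conforming meshes obtained by newest vertex bisection from an initial mesh $\mathcal T^0$, labeled as in [23]. An *elementary step* on an element $T$ produces the coarsest conforming refinement in which $T$ is bisected. We need the following facts from [5, 23, 8].

- **(B1)** The family is uniformly regular. Two meshes $\mathcal T,\mathcal T'$ have a common refinement in $\mathbb T$ with at most $\#\mathcal T+\#\mathcal T'-\#\mathcal T^0$ elements.
- **(B2)** An element $T'$ created by an elementary step on $T$ has generation at most one more than that of $T$, and satisfies $\operatorname{dist}(T,T')\le C_0h_{T'}$.
- **(B3)** After $N$ elementary steps starting from $\mathcal T^0$, there are at most $\#\mathcal T^0+CN$ elements.

We show that Theorem 4.5 fails for $\gamma=1$. The construction rests on the phenomenon, discovered in [11], that any function can be locally approximated by $s$-harmonic ones. We follow the duality argument of [19] and use Theorem 1.2 of that paper: if $w\in H^s(\mathbb R^n)$ and both $w$ and $(-\Delta)^sw$ vanish in a nonempty open set, then $w=0$.

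**Theorem 5.1.** *Let $\nu\in\mathbb N$ and $\varepsilon>0$. There are $f\in C_c^\infty(\Omega)$ and $\mathcal T\in\mathbb T$, with $\max h\le\varepsilon$, such that*
$$
\|u-u_h\|_s=1,\qquad\eta+\|h^sf\|_{L^2}\le\varepsilon,\qquad\rho\ge1/\varepsilon .
$$
*Moreover, $\|u_*-u_h\|_s\le\varepsilon$ for every refinement in $\mathbb T$ that adds at most $\nu$ generations to each element.*

*Proof.* Take a quasi-uniform mesh in $\mathbb T$ with $\max h\le\varepsilon$, and an element $T_0$ far from the boundary. Let $X=\{x:\operatorname{dist}(x,T_0)\le C_0h_{T_0}\}$, and let $X'$ be the union of the elements meeting $X$. If the mesh is fine enough, $X'$ is a compact subset of $\Omega$.

Apply elementary steps to elements disjoint from $X$ until all such elements have size at most $2^{-j}$. This gives nested meshes $\mathcal T_j$, with spaces $V_j$ and solutions $u_j$. By (B2), $T_0\in\mathcal T_j$ for all $j$, while $h_j\le2^{-j}$ outside $X'$.

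Let $T_1$ be a descendant of $T_0$ after $\nu$ bisections, and let $B$ be a ball compactly contained in its interior. Let $W$ be the closed subspace of $\mathbb V$ formed by the functions that belong to $\mathcal P_k$ on $T_1$. It contains all the discrete spaces under consideration. Splitting with a cutoff supported in $T_1$ shows that
$$
\|(-\Delta)^sv\|_{L^2(B)}\le C_B\|v\|_s\qquad\text{for } v\in W.
$$
Hence the $(\cdot,\cdot)_s$-orthogonal projection $P_W$ satisfies $\|P_W\varphi\|_s\le C_B\|\varphi\|_{L^2}$ for $\varphi\in C_c^\infty(B)$. Given $\delta>0$, we choose a rapidly oscillating $\varphi\in C_c^\infty(B)$ with
$$
\|\varphi\|_s=1,\qquad\|\varphi\|_{L^2}\le\delta,\qquad\|P_W\varphi\|_s\le\delta .
$$

Let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $X'$, and let $U\subset\Omega\setminus\operatorname{supp}\chi$ be a ball. Write $u^f$ for the solution with datum $f$. We claim that $\varphi$ lies in the closure of $\{\chi u^f:f\in C_c^\infty(U)\}$.

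Indeed, let $g\in\mathbb V$ be orthogonal to this space, and define $w\in\mathbb V$ by $(w,v)_s=(g,\chi v)_s$ for all $v\in\mathbb V$. Then $(-\Delta)^sw=0$ in $U$. Also $\int fw=(u^f,w)_s=0$ for all $f\in C_c^\infty(U)$, so $w=0$ in $U$. Therefore $w=0$, and $(g,\varphi)_s=(w,\varphi)_s=0$. This proves the claim.

Fix $f\in C_c^\infty(U)$ such that $u=u^f$ satisfies $\|\chi u-\varphi\|_s\le\delta$. Since $C_c^\infty(\Omega)$ is dense in $\mathbb V$, we can approximate $(1-\chi)u$ by smooth functions vanishing near $X'$ and interpolate them. We obtain an index $i$ and $v\in V_i$, vanishing near $X'$, with
$$
\|u-v-\varphi\|_s\le2\delta .
$$
Consequently the Galerkin solution in any space between $V_i$ and $W$ is within $3\delta$ of $v$. For $j\ge i$, and any refinement of $\mathcal T_j$ as in the statement,
$$
\|u-u_j-\varphi\|_s\le5\delta,\qquad\|u_*-u_j\|_s\le6\delta .
$$
On $\mathcal T_j$, (3.2) and inverse inequalities give $\eta\lesssim\delta+J(v)+\|h_j^sf\|_{L^2}$. The last two terms tend to zero as $j\to\infty$, because $v$ and $f$ are fixed and vanish near $X'$. Finally, $\omega$ does not depend on $j$ in $B$, and
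$$
1-5\delta\le(u-u_j,\varphi)_s\le\rho\,\delta/\inf_B\omega .
$$
Choose $\delta$ small, then $j$ large, and normalize $f$. ∎

## 6. Adaptive meshes

In the counterexample, one element stays coarse while the rest of the mesh is refined indefinitely. An adaptive method can prevent this by an occasional uniform refinement, which costs only a constant factor. We also keep the meshes mildly graded, a device used for $L^2$ estimates in [10].

For $\mathcal M\in\mathbb T$ with size function $H$, let $\mathcal M^{+L}\in\mathbb T$ be the coarsest refinement with $h\le2^{-L}H$. It is obtained by elementary steps on the elements violating this bound. If $\mathcal M'$ refines $\mathcal M$, then $(\mathcal M')^{+L}$ refines $\mathcal M^{+L}$. For large $L$,
$$
c_12^{-L}H\le h\le2^{-L}H, \tag{6.1}
$$
with $c_1>0$ independent of $L$ and $\mathcal M$. Indeed, suppose that a final element $T'\subset Q'\in\mathcal M$ was created by a step on $T\subset Q\in\mathcal M$. By (B2), $\operatorname{dist}(Q,Q')\le C_02^{-L}H_{Q'}$. So $Q$ and $Q'$ touch, and $h_{T'}\gtrsim h_T>2^{-L}H_Q\gtrsim2^{-L}H_{Q'}$.

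By (6.1), $\mathcal M^{+L}$ is graded up to a range $\Lambda\simeq2^L$, with $\gamma=0$ and $\Gamma$ independent of $L$. Thus Lemmas 4.2 and 4.3 apply to it when $L$ is large.

Fix $n_0$ with $2^{-n_0/n}\le c_1/2$. To *split* $Q\in\mathcal M$ means to bisect it through $n_0$ generations, maintaining conformity. This takes at most $2^{n_0}$ elementary steps, and it at least halves the size function of $\mathcal M^{+L}$ on $Q$.

**Algorithm.** Choose $\kappa,\theta\in(0,1)$ and $L\in\mathbb N$. For $f\neq0$, put $\tau_j=\kappa^j\|f\|_{L^2}$. Start with $\mathcal M=\mathcal T^0$ in stage $j=0$, and repeat the following steps.

1. Compute $u_h$ and the indicators $\eta_T$ on $\mathcal T=\mathcal M^{+L}$.
2. If $\eta>\tau_j$, mark a set $\mathcal D\subset\mathcal T$ of minimal cardinality with $\eta(\mathcal D)\ge\theta\eta$. Split the elements of $\mathcal M$ that contain a marked element.
3. Otherwise, put $\mathcal T_j=\mathcal T$, split all elements of $\mathcal M$, and pass to stage $j+1$.

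**Lemma 6.1.** *Given $\kappa$, choose $m$ so large that $2^{-M}\le\kappa/2$. If $L$ is large enough, each stage ends after a number of steps bounded independently of $j$ and $f$. Every mesh of stage $j$ satisfies*
$$
R(u_h)\lesssim2^{-L}\tau_j,\qquad E+\eta+\rho\lesssim\tau_j, \tag{6.2}
$$
*with constants that may depend on $\kappa$ but not on $L$ or $\theta$.*

*Proof.* Let $C_1$ be the constant in $E\le C_1(\eta+R)$. Assume inductively that the stages $i<j$ have ended, and that $E(\mathcal T_i)\le2C_1\tau_i$. Denote by $u_i$ and $h_i$ the solution and the size function on $\mathcal T_i$.

A mesh of stage $j$ satisfies $2^ih\le h_{j-i}$ for $1\le i\le j$. Applying (3.4) on $\mathcal T_{j-i}$, and using $\|u_h-u_{j-i}\|_s\le\|u-u_{j-i}\|_s$, we find
$$
\|A_{2^ih}u_h\|_{L^2(\Omega)}\lesssim E(\mathcal T_{j-i})+\eta(\mathcal T_{j-i})\lesssim\kappa^{-i}\tau_j .
$$
For $i>j$ the bound by $\kappa^{-i}\tau_j$ follows from (3.1) and $\|u_h\|_s\lesssim\|f\|_{L^2}$. Hence
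$$
R(u_h)\lesssim\tau_j\sum_{2^i>\Lambda/c_\Omega}2^{-i}\lesssim2^{-L}\tau_j .
$$
We take $L$ so large that this gives $R(u_h)\le\tau_j$.

The total error decreases under refinement, and initially $E\lesssim\tau_0$. So $E\lesssim\tau_j$ throughout stage $j$. Lemma 4.3 now gives (6.2).

Number the meshes of the stage by $l=0,1,\dots$. By Lemma 4.4,
$$
\eta^{(l+1)}\le\mu\,\eta^{(l)}+Cd_l,\qquad\mu^2=1-(1-2^{-s})\theta^2<1,\qquad\sum_ld_l^2\lesssim\tau_j^2 .
$$
It follows that $\sum_l(\eta^{(l)})^2\le C_\theta\tau_j^2$. Every marking step has $\eta^{(l)}>\tau_j$, so there are at most $C_\theta$ such steps. At the end of the stage, $E\le C_1(\eta+R)\le2C_1\tau_j$, which closes the induction. ∎

We write $f\in\mathcal A^\alpha$ if there is $C$ such that, for every $\varepsilon>0$, some $\mathcal T\in\mathbb T$ satisfies
$$
E(\mathcal T)\le\varepsilon,\qquad\#\mathcal T-\#\mathcal T^0\le C\varepsilon^{-1/\alpha}.
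$$
No grading is required of these comparison meshes. If $f$ is piecewise $\mathcal P_\ell$ on $\mathcal T^0$, the definition involves only the best approximation of $u$ in the energy norm. The counting argument below follows [22, 8].

**Theorem 6.2.** *Given $\alpha_0>0$, there are $\kappa$, $\theta_0$ and $L_0$, independent of $f$, with the following property. For $\theta\le\theta_0$ and $L\ge L_0$, the algorithm converges for every $f\in L^2(\Omega)$. If $f\in\mathcal A^\alpha$ with $0<\alpha\le\alpha_0$, then every mesh it produces satisfies*
$$
\|u-u_h\|_s+\operatorname{osc}\le C\,(\#\mathcal T)^{-\alpha},
$$
*with $C$ independent of the step.*

*Proof.* Let $C_2$ be $2^{n_0}$ times the constant in (B3). Set $\kappa=(1+2C_2)^{-\alpha_0}$ and choose $m$ as in Lemma 6.1. That lemma gives convergence.

Consider a marking step of stage $j$, so that $\tau_j<\eta$. For a small $\varepsilon>0$, take $\mathcal T'\in\mathbb T$ with $E(\mathcal T')\le\varepsilon\tau_j$ and $\#\mathcal T'-\#\mathcal T^0\le C(\varepsilon\tau_j)^{-1/\alpha}$. Let $\mathcal T_*$ be the common refinement of $\mathcal T$ and $\mathcal T'$ from (B1). Then
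$$
E_*\le\varepsilon\eta,\qquad\#(\mathcal T\setminus\mathcal T_*)\le C(\varepsilon\tau_j)^{-1/\alpha}.
$$
Moreover,
$$
E^2\le E_*^2+\|u_*-u_h\|_s^2+\operatorname{osc}(\mathcal T\setminus\mathcal T_*)^2 .
$$
With the set $\mathcal S$ of (4.1), Lemma 4.3 and (6.2) give
$$
\eta\le C_3\big(\eta(\mathcal S)+(\varepsilon+2^{-L})\eta\big),
$$
where $C_3\geq1$ is independent of $L$, $\theta$ and $f$. Choose $\varepsilon$ and $L_0$ with $C_3(\varepsilon+2^{-L_0})\le\frac12$, and put $\theta_0=1/(2C_3)$. Then $\eta(\mathcal S)\ge\theta\eta$. By minimality,
$$
\#\mathcal D\le\#\mathcal S\le C\kappa^{-j/\alpha},
$$
where from now on $C$ may depend on $f$, $\alpha$, $L$ and $\theta$.

Let $N_j$ be the number of elements of $\mathcal M$ when $\mathcal T_j$ is recorded. Each stage has a bounded number of marking steps, so (B3) gives
$$
N_j\le C_2\sum_{i<j}N_i+C\kappa^{-j/\alpha}.
$$
Since $\kappa^{-1/\alpha}\ge1+2C_2$, induction yields $N_j\le2C\kappa^{-j/\alpha}$. By (6.1), every mesh of stage $j$ has at most $C'\kappa^{-j/\alpha}$ elements. Together with (6.2), this proves the theorem. ∎

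The result also settles the rate of the usual algorithm, which has neither uniform steps nor a grading constraint. For $k=1$ and $n\ge2$, it is proved in [15] that $\|u-u_h\|_s\lesssim\rho$ on $\mathbb T$. It is also proved there that minimal Dörfler marking for $\rho$, with a sufficiently small parameter, gives $\rho=O((\#\mathcal T)^{-\alpha})$ whenever
$$
\sup_{N\ge1}N^\alpha\min\{\rho(\mathcal T):\mathcal T\in\mathbb T,\ \#\mathcal T-\#\mathcal T^0<N\}<\infty. \tag{6.3}
$$

**Corollary 6.3.** *Let $\alpha>0$, and let $f\in\mathcal A^\alpha$ for some choice of $\ell$. Then (6.3) holds. In particular, for $k=1$ and $n\ge2$, the algorithm of [15] satisfies $\|u-u_h\|_s=O((\#\mathcal T)^{-\alpha})$.*

*Proof.* Run our algorithm with $\alpha_0=\alpha$. By (6.2) and the preceding proof, the meshes $\mathcal T_j$ satisfy $\rho(\mathcal T_j)\le C\kappa^j$ and $\#\mathcal T_j\le C\kappa^{-j/\alpha}$. For large $N$, take the largest $j$ with $C\kappa^{-j/\alpha}<N$. For the remaining values of $N$, take $\mathcal T^0$. ∎

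**Remark 6.4.** The thresholds $h_0$, $\delta_0$, $\theta_0$ and $L_0$ are not explicit, and we have not tracked the constants as $s$ tends to $0$ or $1$. In particular, (4.5) gives saturation after a fixed number of uniform refinements, and we do not claim that a single one suffices. Optimality is proved among regular bisection meshes. Anisotropic elements, of the kind used in [9], resolve boundary layers with fewer unknowns, and our estimates do not cover them.
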